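\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{appendix}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Boltzmann and Gibbs at finite size:\\ the largest possible discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At ordinary temperatures, the predictions of Boltzmann's and Gibbs' entropies are expected to differ by $1/N$ in a system of $N$ particles. Ferrari found two models in which the difference decays only as $N^{-1/2}$. We determine the slowest possible decay for classical lattice spins sharing their energy with harmonic oscillators. For any bounded finite-range interaction in dimension $d\ge2$, and temperature bounded away from zero, the two temperatures have relative difference $O(N^{-1/d})$, and the two magnetizations per spin differ by $O(N^{-1/(2d)})$. Both exponents are attained, at a finite positive temperature, by one nearest-neighbour ferromagnet whose parameters do not depend on $N$. In three dimensions the optimal laws are therefore $N^{-1/3}$ and $N^{-1/6}$. We also prove that a two-level Ising model with an ordinary first-order transition has a temperature difference of order at least $N^{-2/(d+1)}$, and that in its mean-field version the difference does not vanish at all.
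\end{abstract}

\section{Introduction}

Let $\Omega(E)$ be the phase volume of an isolated system below the energy $E$. The entropies named after Gibbs and Boltzmann are ($k_B=1$, additive constants omitted)
\begin{equation}
S_G=\ln\Omega\,,\qquad S_B=\ln\frac{\partial\Omega}{\partial E}\,.
\end{equation}
Each of them predicts a temperature and, through its dependence on a magnetic field $h$, a magnetization per spin:
\begin{equation}\label{def}
T_{G,B}=\left(\frac{\partial S_{G,B}}{\partial E}\right)^{-1},\qquad
z_{G,B}=\frac{T_{G,B}}{N}\,\frac{\partial S_{G,B}}{\partial h}\,.
\end{equation}
The choice between the two has been disputed since Dunkel and Hilbert \cite{DH} used $S_G$ to argue against negative temperatures; see refs.~\cite{HHD,C,FW,Matty} and the review \cite{BILV}. In a bounded spectrum the disagreement becomes macroscopic where $T_B$ diverges or turns negative \cite{DH,C}. At ordinary temperatures it is governed by the identities \cite{DH,C}
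\begin{equation}\label{ident}
\frac{T_G}{T_B}=1-\frac{\partial T_G}{\partial E}\,,\qquad
z_B-z_G=T_B\,\frac{\partial z_G}{\partial E}\,,
\end{equation}
which suggest corrections of order $1/N$, since $E$ is extensive.

Ferrari \cite{F} pointed out that the decay can be slower. He obtained $N^{-1/2}$ in a two-level gas, at temperatures of order $\sqrt N$ times the level spacing, and in the Weiss ferromagnet near its Curie point. This leaves two questions open. Can a short-range system at a finite temperature show a larger discrepancy than $N^{-1/2}$? If so, what is the limit?

We answer both for classical spins in equilibrium with lattice vibrations. Section~\ref{gen} gives an upper bound valid for every interaction, size and energy. Section~\ref{weiss} shows that in the Weiss model the discrepancy can survive the limit $N\to\infty$. Section~\ref{short} contains the main result, a nearest-neighbour model that attains the exponents of the upper bound.

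The mechanism behind the large discrepancies is known. At a first-order transition the kinetic energy of an isolated system can be bimodal, and the caloric curve can jump \cite{BMR,CG}. For short-range forces, a jump accompanies the appearance of a droplet, whose scale $N^{d/(d+1)}$ was found in refs.~\cite{BK,BCK} and studied microcanonically in refs.~\cite{NIW,JSZ}. The surface-order convex part of $S_B$ is discussed in ref.~\cite{Matty}. What is new, to our knowledge, is the general inequality, the model that saturates it, and the proofs of the resulting laws for the Boltzmann--Gibbs discrepancy.

Our setting differs from that of ref.~\cite{F} in two respects. We include oscillators, so that $\Omega$ is differentiable and eq.~\eqref{def} needs no smoothing of a discrete spectrum. We also compare the predictions at equal energy, because the caloric curves of interest are not invertible.

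\section{A lattice of spins and oscillators}\label{gen}

Each of the sites $1,\dots,N$ has finitely many states, degenerate states being counted separately. For a configuration $s$, let
\begin{equation}
H=K+U(s)-hNz(s)\,,\qquad U=\sum_{A\subset\{1,\dots,N\}}\Phi_A\,,
\end{equation}
where $\Phi_A$ depends only on the sites in $A$ and $|z|\le1$. The term $K$ is the energy of $n=\kappa N>2$ classical oscillators, with $\kappa>0$ fixed. We put $\nu=n-1$ and set $h=0$ after differentiating; a nonzero field can be included in $U$.

Integration over the oscillators gives $\Omega\propto\sum_s(E-U+hNz)_+^{\,n}$, where $y_+=\max(y,0)$. The microcanonical probability of $s$ is thus proportional to $K_+^{\nu}$, with $K=E-U(s)$. Denoting its averages by $\av{\cdot}$, eq.~\eqref{def} yields formulas of a familiar type \cite{PHT}:
\begin{equation}\label{exact}
T_G=\frac{\av K}{n}\,,\quad \frac1{T_B}=\nu\av{K^{-1}}\,,\quad
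z_G=\av z\,,\quad z_B=\frac{\av{zK^{-1}}}{\av{K^{-1}}}\,.
\end{equation}
If $\avv{\cdot}$ is the average over two independent copies $s,s'$, then
\begin{equation}\label{Delta}
\frac{T_G}{T_B}=\Big(1-\frac1n\Big)(1+\Delta)\,,\qquad
\Delta\equiv\av K\av{K^{-1}}-1=\Big\langle\!\!\Big\langle\frac{(K-K')^2}{2KK'}\Big\rangle\!\!\Big\rangle\,.
\end{equation}
Any discrepancy beyond $1/N$ is therefore contained in $\Delta\ge0$. To bound it, we introduce the largest energy involved in cutting the system in two:
\begin{equation}
w=\max_k\sum_{A:\ \min A\le k\le\max A}\big(\max\Phi_A-\min\Phi_A\big)\,.
\end{equation}
\emph{For every interaction and every $E>\min U$,}
\begin{equation}\label{bound}
(z_B-z_G)^2\ \le\ \Delta\ \le\ \frac{6w}{\nu T_B}+2\big(N^{1/\nu}-1\big)\,.
\end{equation}

For the first inequality, set $f=K^{-1}/\av{K^{-1}}$. Then $z_B-z_G=\av{z(f-1)}$, and the Cauchy--Schwarz inequality gives
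\[
\av{|f-1|}^2\le\av f\,\av{(f-1)^2/f}=\av{1/f}-1=\Delta\,.
\]

For the second we use a two-copy version of the cut-and-paste argument for the concavity of entropy \cite{R}. Take $s,s'$ with $K,K'>0$, and let $\bar K=(K+K')/2$. Exchange the first $k$ sites between the copies, and call $K_k,K_k'$ the new values of $E-U$. Only the terms that cross the cut can change the sum, so
\[
|K_k+K_k'-2\bar K|\le2w\,.
\]
The difference $K_k-K'_k$ changes by at most $2w$ when $k$ increases by one, and it has opposite values at $k=0$ and $k=N$. Hence $|K_k-K_k'|\le w$ for some $k\in\{1,\dots,N\}$. For that $k$, both $K_k$ and $K_k'$ are at least $\bar K-3w/2$. At fixed $k$ the exchange is a bijection on pairs, so that
\[
\sum_{s,s':\,K,K'>0}\Big(\bar K-\frac{3w}2\Big)_+^{2\nu}
\le\sum_{k=1}^N\sum_{s,s'}(K_k)_+^\nu(K'_k)_+^\nu=N\Big(\sum_sK_+^\nu\Big)^2 .
\]
This says that $\avv{R^\nu}\le N$ for $R=(\bar K-3w/2)_+^2/(KK')$, and Jensen's inequality gives $\avv R\le N^{1/\nu}$. On the other hand, $(\bar K-3w/2)_+^2\ge\bar K^2-3w\bar K$, whence
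\[
\avv R\ge1+\frac\Delta2-3w\av{K^{-1}}\,.
\]
With eq.~\eqref{exact}, this completes the proof of eq.~\eqref{bound}.

Consider now a cube of $N=L^d$ sites, $d\ge2$, with bounded interactions of finite range. Numbering the sites layer by layer gives $w=O(L^{d-1})$. The last term of eq.~\eqref{bound} is $O(\ln N/N)$. Therefore, \emph{whenever $T_B$ is bounded away from zero,}
\begin{equation}\label{upper}
\Big|\frac{T_G}{T_B}-1\Big|\le C\,N^{-1/d}\,,\qquad |z_B-z_G|\le C\,N^{-1/(2d)}\,.
\end{equation}
This holds at phase transitions, with disorder, and for all boundary conditions.

For non-interacting atoms $w=O(1)$, and the relative temperature difference is $O(\ln N/N)$. The $N^{-1/2}$ temperature effect of the two-level gas thus disappears when the levels share their energy with the oscillators. A larger effect requires interactions.

\section{Weiss ferromagnetism with unequal degeneracies}\label{weiss}

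Let each site be up or down, with $z$ the mean spin and
\begin{equation}
U=N(-Jz^2+\lambda z)\,,\qquad J>1/2\,.
\end{equation}
We take the ratio of the degeneracies of the up and down levels to be a rational number $e^{2\lambda}$, as in spin-crossover models \cite{WP}. At $T=1$ the degeneracy cancels the level splitting. Here $w$ is of order $N$, and eq.~\eqref{bound} allows a finite discrepancy. Indeed, \emph{for every sufficiently small $\lambda>0$ there are energies $E_N$ such that}
\begin{equation}\label{mf}
\liminf_{N\to\infty}\ (T_G-T_B)>0\,.
\end{equation}

To see this, put $\varepsilon=E/N$ and $k(z)=\varepsilon+Jz^2-\lambda z$. By Stirling's formula, as $N\to\infty$ the distribution of $z$ concentrates on the maximizers of
\begin{equation}
F(z)=\Big[Jz^2-\frac{\phi(z)}2\Big]-\kappa\Big[\frac k\kappa-1-\ln\frac k\kappa\Big]\,,
\end{equation}
where $\phi(z)=(1+z)\ln(1+z)+(1-z)\ln(1-z)$, and $F=-\infty$ for $k\le0$. The first bracket has two nondegenerate maxima $\pm z_0$. Choose a closed interval $I\subset(0,1)$ around $z_0$ on which $1/(1-z^2)>2J$. The second bracket is nonnegative and vanishes only at $k=\kappa$.

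At $\varepsilon_\pm=\kappa-Jz_0^2\pm\lambda z_0$ the only maximizer is therefore $\pm z_0$. For $\varepsilon_-\le\varepsilon\le\varepsilon_+$ the second bracket is $O(\lambda^2)$ at $z_0$. If $\lambda$ is small, all maximizers then lie in the interior of $I\cup(-I)$, where they obey
\begin{equation}\label{stat}
\artanh z=\lambda+\frac{\kappa}{k}(2Jz-\lambda)\,.
\end{equation}
Two maximizers $z_1\in I$ and $-z_2\in-I$ cannot have the same $k$. If they did, we would have $z_1-z_2=\lambda/J$. Adding their equations \eqref{stat} would give $\artanh z_1-\artanh z_2=2J(z_1-z_2)$, contrary to the choice of $I$.

By continuity, for large $N$ there is $E_N\in[N\varepsilon_-,N\varepsilon_+]$ at which $z>0$ has probability $1/2$. Along any subsequence on which $E_N/N$ converges, two copies have opposite signs with probability tending to $1/2$. Their values of $K/N$ then stay a positive distance apart, since the sets of maximizers are compact. Equation~\eqref{Delta} gives $\liminf\Delta>0$. As $T_G$ stays bounded away from zero and infinity, eq.~\eqref{mf} follows.

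The caloric curve has here a temperature jump of the kind found in ref.~\cite{BMR}. The example shows that eq.~\eqref{upper} needs a restriction on the range of the forces.

\section{Nearest-neighbour ferromagnets}\label{short}

Let $X$ be the set of up spins in the cube $\Lambda=\{1,\dots,L\}^d$, $d\ge2$, with all spins outside $\Lambda$ down. Let $b$ be the number of nearest-neighbour bonds joining opposite spins. We take
\begin{equation}
U=Jb+\sum_{i\in X}\xi_i\,,\qquad z=\frac{2|X|}N-1\,,
\end{equation}
where $\xi_i$ is the internal energy of an up atom. With $\epsilon=\ln2$, we consider two kinds of atoms:
\begin{center}
\begin{tabular}{lll}
 & down & up\\ \hline
two-level & one state at $0$ & two states at $\epsilon$\\
three-level & four states at $0$ & one state at $-\epsilon$, four at $+\epsilon$
\end{tabular}
\end{center}
In both cases, up and down have equal partition functions at $T=1$. For two-level atoms the two functions cross, which gives a transition with latent heat. For three-level atoms they only touch:
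\begin{equation}\label{touch}
Z_{\rm up}-Z_{\rm down}=2^{1/T}\big(1-2^{1-1/T}\big)^2 .
\end{equation}

The following results are proved in Appendices A and B. \emph{For each $d\ge2$ and $\kappa>0$ there is $J_0$ with this property. For every fixed $J\ge J_0$, each model has a constant $c>0$ and energies $E_N$ at which $T_G\to1$, $T_B\to1$ and, for all large $L$,}
\begin{subequations}\label{main}
\begin{align}
&T_G-T_B\ge c\,N^{-2/(d+1)}&&\text{(two-level)},\label{two}\\
&T_G-T_B\ge c\,N^{-1/d},\quad z_B-z_G\ge c\,N^{-1/(2d)}&&\text{(three-level)}.\label{three}
\end{align}
\end{subequations}
\emph{In particular, neither exponent in eq.~\eqref{upper} can be improved.}

A rough picture explains these powers. With two-level atoms, a droplet of side $\ell$ cools the rest of the system by about $\ell^d/N$. It gains an entropy of order $\ell^{2d}/N$ and pays $\ell^{d-1}$ for its surface. It therefore appears abruptly, with $\ell^{d+1}\sim N$ \cite{BK,BCK}. At the threshold, $\Delta$ is about the square of the temperature jump, that is, $N^{-2/(d+1)}$.

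With three-level atoms, eq.~\eqref{touch} favours the up phase by only $N(T-1)^2$, while the walls oppose it by $L^{d-1}$. This resembles the competition between a weak field and opposite boundary spins \cite{SS}, with a field quadratic in $T-1$. The balance is reached at $T-1\sim L^{-1/2}$, where a finite fraction of the sample reverses. The two competing states differ in temperature by $L^{-1/2}$, so $\Delta\sim1/L$. Their weights are interchanged within an energy interval of order $L^{1/2}$, so eq.~\eqref{ident} gives $z_B-z_G\sim L^{-1/2}$.

\section{Conclusions}

The law $N^{-1/2}$ of ref.~\cite{F} is not the slowest decay of the Boltzmann--Gibbs discrepancy. For short-range lattice spins with vibrations, the slowest decay is exactly $N^{-1/d}$ for the temperature and $N^{-1/(2d)}$ for the magnetization. In three dimensions, an ordinary first-order transition already gives a temperature difference of order at least $N^{-1/2}$. The three-level ferromagnet gives $N^{-1/3}$ and $N^{-1/6}$, and no system of the class can exceed these orders.

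The large values occur only at special energies. Differentiating the weights $K_+^\nu$ gives $\partial\av U/\partial E=\nu\Delta$, so that
\begin{equation}
\int\Delta\,dE\le\frac{\max U-\min U}{\nu}=O(1)\,.
\end{equation}
On average over an extensive energy interval, the expected $1/N$ law for the temperatures is recovered. An observation of eqs.~\eqref{main} would need fine control of the energy and equilibration between the competing states, and we make no claim about its feasibility. Our constants are not optimized, and spin systems without oscillators and quantum systems are not covered. The results measure the distance between the two entropies without selecting one of them.

\begin{appendices}
\numberwithin{equation}{section}
\section{Estimates for the Ising model}

Let $\mu(X)\propto e^{-Jb}$ on the subsets of $\Lambda$; we also write $\mu(\cdot)$ for averages. Let $\bar b=\mu(b)$, let $m$ be a median of $|X|$, and put
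\[
\alpha=\frac{d-1}d\,,\qquad\delta=d\sum_{k\ge1}k^4e^{-Jk/6}\,.
\]
Note that $J^2\delta\to0$ as $J\to\infty$. For $J$ larger than a constant depending only on $d$, and all $v>0$, we show that
\begin{align}
&\mu(i\in X)\le\delta\,,\qquad m\le2\delta N\,,\label{A1}\\
&\mu\big(e^{t(b-\bar b)}\big)\le e^{\delta Nt^2}\qquad(|t|\le J/6)\,,\label{A2}\\
&\mu\big(\big||X|-m\big|\ge v\big)\le4e^{-v^2/(4\delta N)}+20dN\,e^{-Jv^\alpha/12}\,.\label{A3}
\end{align}
Sharper estimates of this kind are known \cite{DS}. We give a direct proof, using Peierls' argument and the exchange of clusters between two copies, an idea found in ref.~\cite{vdB}.

Represent each broken bond by its dual unit face, and call the set of these faces $\partial X$. Two faces are adjacent if they intersect, and the connected components of $\partial X$ are the contours. We use these standard facts (see, e.g., ref.~\cite{FV}):
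\begin{itemize}
\item Each contour $\gamma$ is the boundary of a unique set $V(\gamma)\subset\Lambda$, and $|V(\gamma)|\le|\gamma|^{1/\alpha}$.
\item $X$ is the symmetric difference of the sets $V(\gamma)$, and $\partial(X\triangle X')=\partial X\triangle\partial X'$.
\item At most $C^k$ connected sets of $k$ faces contain a given face, with $C=C(d)$.
\end{itemize}
There are at most $2dN$ available faces. We assume $q\equiv4e^{-J/2}\le e^{-J/3}/C$.

Erasing contours is injective, so prescribed distinct contours all occur with probability at most $\prod e^{-J|\gamma|}$. A site of $X$ lies in some $V(\gamma)$, and $\gamma$ contains one of the first $|\gamma|$ faces crossed by a fixed half-line from the site. Thus $\mu(i\in X)\le\sum_kkC^ke^{-Jk}\le\delta$, and Markov's inequality completes eq.~\eqref{A1}.

For any set $S$ of faces, summing over the families of contours that cover it gives
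\[
\mu(S\subset\partial X)\le e^{-J|S|/2}\prod_{\gamma:\,\gamma\cap S\ne\emptyset}\big(1+e^{-J|\gamma|/2}\big)\le\big(2e^{-J/2}\big)^{|S|}.
\]
Let $\mu_2$ be the law of two independent copies $X,X'$. Splitting $S$ between them in all ways, we get
\begin{equation}\label{peierls}
\mu_2(S\subset\partial X\cup\partial X')\le q^{|S|}\,.
\end{equation}

Now let $\mathcal S$ be any random family of disjoint connected subsets of $\partial X\cup\partial X'$. Suppose that its members carry numbers $y_S$ with
\[
|y_S|\le|S|^2,\qquad|ty_S|\le J|S|/6\,,
\]
and that each $y_S$ can be reversed in sign separately without changing their joint law. Then $\cosh(ty_S)\le1+f(|S|)$, where $f(k)=t^2k^4e^{Jk/6}/2$. Expanding the product over $\mathcal S$ and applying eq.~\eqref{peierls} to the union of each subfamily,
\begin{equation}\label{mgf}
\mu_2\big(e^{t\sum y_S}\big)=\mu_2\Big(\prod\cosh ty_S\Big)
\le\exp\Big[2dN\sum_kf(k)(Cq)^k\Big]\le e^{\delta Nt^2}.
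\end{equation}

For eq.~\eqref{A2}, take the components $S$ of $\partial X\cup\partial X'$, with $y_S=|S\cap\partial X|-|S\cap\partial X'|$. Exchanging between the copies the contours contained in $S$ preserves $\mu_2$ and reverses only $y_S$. Since $\sum y_S=b-b'$, eq.~\eqref{mgf} and Jensen's inequality in $X'$ give eq.~\eqref{A2}.

For eq.~\eqref{A3}, take the nearest-neighbour components $D$ of $X\cup X'$. Let $S(D)$ be the contour of $D$ containing the left face of its first leftmost site. That site lies in $V(S)$, and no face of $S$ separates two sites of $D$. Hence $D\subset V(S)$ and $|D|\le|S|^{1/\alpha}$. The sets $S(D)$ are disjoint and lie in $\partial X\cup\partial X'$.

Put $y_{S(D)}=|X\cap D|-|X'\cap D|$. Exchanging the copies inside $D$ preserves $X\cup X'$ and $b+b'$, and reverses only this number. By eq.~\eqref{peierls}, some $|S(D)|$ exceeds $v^\alpha$ with probability at most $4dNe^{-Jv^\alpha/3}$. To the sets with $|S(D)|\le v^\alpha$ we may apply eq.~\eqref{mgf}, with
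\[
t=\min\Big\{\frac v{2\delta N},\ \frac J6v^{\alpha-1}\Big\}\,.
\]
Markov's inequality then gives
\[
\mu_2\big(|X|-|X'|\ge v\big)\le e^{-tv/2}+4dNe^{-Jv^\alpha/3}.
\]
Each tail of $|X|-m$ is at most twice this, because $m$ is a median. This proves eq.~\eqref{A3}.

\section{Derivation of the lower bounds}

\subsection{Reduction to the canonical distribution}

Let $\mu$ now be the canonical distribution of $s$ at $T=1$. In both models, its marginal on $X$ is that of Appendix A. Write $W=U-U_0$ and $E=U_0+\nu+x$, with a constant $U_0$ chosen below. Then $K=\nu+x-W$, and the microcanonical distribution is
\begin{equation}
P_x(s)=\frac{\mu(s)\,e^{-g(x-W)}}{Z_x}\,,\qquad g(y)=y-\nu\ln\Big(1+\frac y\nu\Big)\,,
\end{equation}
with $g=+\infty$ for $y\le-\nu$. The function $g$ is convex and nonnegative, and $g(y)=(1+o(1))y^2/(2\nu)$ for $y=o(N)$.

For each model we shall choose a scale $Y=o(N)$ such that $\Sigma\equiv Y^2/\nu\gg\ln N$ and $W/Y\to0$ in $\mu$-probability. All limits are taken at fixed $J$, uniformly in $0\le x\le Y$.

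Keeping only the configurations with $W=o(Y)$ gives $Z_x\ge e^{-g(x)-o(\Sigma)}$. Convexity and $0\le g'(x)\le Y/\nu$ give $g(x-W)\ge g(x)-YW_+/\nu$. For any event $\mathcal A$ and fixed $\theta>0$, it follows that
\begin{align}
P_x(\mathcal A)&\le e^{o(\Sigma)}\,\mu\big(1_{\mathcal A}\,e^{YW_+/\nu}\big)\,,\qquad
P_0(\mathcal A)\le e^{o(\Sigma)}\mu(\mathcal A)\,,\label{B1}\\
P_Y(W\le\theta Y)&\le Z_Y^{-1}\,e^{(\theta-1/2+o(1))\Sigma}\,.\label{B2}
\end{align}

For fixed $\eta>0$, we have $g(K-\nu)\ge c_\eta N$ when $|K-\nu|>\eta\nu$, while $Z_x=e^{-o(N)}$. Hence $K/n\to1$ in $P_x$-probability. Since $K/n$ is bounded, $T_G\to1$. Equations \eqref{Delta} and \eqref{bound} give
\[
(1-1/n)\,T_B\le T_G\le(1+o(1))\,T_B+6w/n\,,
\]
so $T_B\to1$ as well.

Finally, we define $k_1=\nu+x-\theta Y$ and $k_2=\nu+x-2\theta Y$. Both equal $(1+o(1))\nu$.

\subsection{Two-level atoms}

Take $U_0=J\bar b+\epsilon m$ and
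\[
\ell=\big\lceil(16dJ\nu/\epsilon^2)^{1/(d+1)}\big\rceil\,,\qquad Y=\epsilon\ell^d\,,\qquad
\Sigma=(16d+o(1))J\ell^{d-1}.
\]
We have $W=J(b-\bar b)+\epsilon(|X|-m)$. Bound the first term by eq.~\eqref{A2} and Markov's inequality, and the second by eq.~\eqref{A3}. For $J\ge\epsilon$ and any fixed $\theta>0$, this gives
\begin{equation}
\mu(|W|\ge\theta Y)\le\exp\Big[-\Sigma\min\Big\{\frac{\kappa\theta^2}{16J^2\delta},\
\frac{(\theta/2)^\alpha}{192d}\Big\}+o(\Sigma)\Big]\,.
\end{equation}
In particular $W/Y\to0$. Since $\alpha<1$, we can fix $\theta<1/4$ so that the second entry is at least $3\theta$. We then take $J$ so large that the first is too. Equation~\eqref{B1} yields
\begin{equation}\label{gap}
P_x(\theta Y<W<2\theta Y)\to0\,,\qquad P_0(W>\theta Y)\to0\,.
\end{equation}

Next we bound $Z_Y$ from below. Let $Q\subset\Lambda$ be a cube of side $\ell$. By eq.~\eqref{A1}, the conditions $|W|\le Y/8$ and $|X\cap Q|\le\ell^d/8$ hold with $\mu$-probability at least $1/2$, for large $J$ and $L$. The bijection $X\mapsto X\triangle Q$ changes $b$ by at most $2d\ell^{d-1}$, and so costs at most a factor $e^{-(1/8+o(1))\Sigma}$. It raises $W$ by an amount between $3Y/4-o(Y)$ and $Y+o(Y)$.

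The images therefore satisfy $|Y-W|\le Y/2$, so that $g(Y-W)\le(1/8+o(1))\Sigma$. Thus $Z_Y\ge e^{-(1/4+o(1))\Sigma}$, and eq.~\eqref{B2} gives $P_Y(W\le\theta Y)\to0$.

By continuity, $P_x(W\le\theta Y)=1/2$ for some $x\in[0,Y]$. At that $x$, eq.~\eqref{gap} shows that each of the events $K\ge k_1$ and $K\le k_2$ has probability tending to $1/2$. The quantity $(K-K')^2/(KK')$ increases with the ratio $K/K'\ge1$, so eq.~\eqref{Delta} gives
\[
\Delta\ge\Big(\frac14+o(1)\Big)\frac{(k_1-k_2)^2}{k_1k_2}
=\Big(\frac{\theta^2}4+o(1)\Big)\frac\Sigma\nu\,.
\]
Since $\Sigma/\nu$ is of order $N^{-2/(d+1)}\gg1/N$, eq.~\eqref{two} follows.

\subsection{Three-level atoms}

Under $\mu$ and given $X$, the $\xi_i$ are independent and equal $\pm\epsilon$ with equal probability. Take $U_0=J\bar b$, so that $W=J(b-\bar b)+\Xi$ with $\Xi=\sum_{i\in X}\xi_i$. Set
\[
u=\frac{\epsilon^2}{\epsilon^2+2\kappa}\,,\qquad a=\frac{8d}u\,,\qquad
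\Sigma=aJL^{d-1},\qquad Y=\sqrt{\nu\Sigma}\,.
\]
By eq.~\eqref{A2}, $W$ is of order $\sqrt N=o(Y)$ in $\mu$-probability. Put $\theta=8\rho/\kappa$, and fix $\rho\in(0,1/4)$ so small that
\begin{equation}\label{choice}
\theta<u/4\,,\qquad(\rho/2)^\alpha\ge36\,a\theta\,.
\end{equation}
This is possible because $\alpha<1$, and the choice does not involve $J$. Then take $J$ so large that $\delta\le\rho/4$ and $J^2\delta\le\rho/2$.

\emph{Only two kinds of configuration matter.} Define
\[
\mathcal C=\{|X|\le\rho N,\ W\le\theta Y\}\,,\qquad
\mathcal H=\{|X|\ge2\rho N,\ W\ge2\theta Y\}\,.
\]
Every other configuration belongs to one of
\[
\mathcal A_1=\{|X|>\rho N,\ W<2\theta Y\}\,,\qquad
\mathcal A_2=\{|X|<2\rho N,\ W>\theta Y\}\,.
\]
Equations \eqref{A1}, \eqref{A3} and \eqref{choice} give $\mu(|X|>\rho N)\le e^{(-3\theta+o(1))\Sigma}$. By eq.~\eqref{B1}, both $P_x(\mathcal A_1)$ and $P_0(\mathcal H)$ tend to zero.

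On $\mathcal A_2$ we have $e^{tW}\le e^{2tW-\theta\Sigma}$, with $t=Y/\nu$. Average first over the $\xi_i$, using $\cosh y\le e^{y^2/2}$, and then apply eq.~\eqref{A2}. Since $\epsilon^2<1/2$,
\[
\mu\big(1_{\mathcal A_2}e^{tW}\big)\le\exp\big[-\theta\Sigma+4(\epsilon^2\rho+J^2\delta)Nt^2\big]
\le e^{(-\theta/2+o(1))\Sigma}\,.
\]
Thus $P_x(\mathcal A_2)\to0$. We conclude that $P_x(\mathcal C\cup\mathcal H)\to1$ and $P_0(\mathcal C)\to1$.

\emph{At $x=Y$ the set $\mathcal H$ dominates.} By eqs.~\eqref{A1} and \eqref{A2}, the conditions $|X|\le N/2$ and $|b-\bar b|\le\sqrt N$ hold with $\mu$-probability at least $1/2$ for large $J$. Reversing all spins changes $b$ by at most $2dL^{d-1}$, and so costs at most a factor $e^{-u\Sigma/4}$. The images have $|X|\ge N/2$ and $J(b-\bar b)=o(Y)$.

Given such an $X$, the sum $\Xi$ is a symmetric random walk with between $N/2$ and $N$ steps. By Stirling's formula, $|\Xi-uY|\le\epsilon$ has probability at least
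\[
\exp\Big[-\frac{u^2Y^2}{\epsilon^2N}-o(\Sigma)\Big]=\exp\Big[-\frac{u(1-u)}2\Sigma-o(\Sigma)\Big]\,.
\]
On this event, $g(Y-W)=(1-u)^2\Sigma/2+o(\Sigma)$. Multiplying the three factors,
\[
Z_Y\ge e^{-(1/2-u/4+o(1))\Sigma}\,.
\]
Equations \eqref{B2} and \eqref{choice} give $P_Y(\mathcal C)\to0$, and hence $P_Y(\mathcal H)\to1$.

\emph{The change is steep.} Let $r(x)=P_x(\mathcal H)/P_x(\mathcal C)$. It is positive on $[0,Y]$, since the configurations just constructed lie in $\mathcal H$ and have $K>0$. We have $K\ge k_1$ on $\mathcal C$ and $K\le k_2$ on $\mathcal H$. For large $L$, therefore,
\[
\frac{d\ln r}{dx}=\nu\big(\av{K^{-1}}_{\mathcal H}-\av{K^{-1}}_{\mathcal C}\big)
\ge\nu\Big(\frac1{k_2}-\frac1{k_1}\Big)\ge\frac{\theta Y}{2\nu}\,,
\]
where the subscripts denote conditional averages. Since $r(0)\to0$ and $r(Y)\to\infty$, there are points $x_1<x_2$ with $r(x_1)=\rho/4$ and $r(x_2)=7$. They satisfy
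\[
x_2-x_1\le\frac{2\nu}{\theta Y}\ln\frac{28}\rho\,.
\]

The average of $|X|/N$ is at most $5\rho/4+o(1)$ at $x_1$, and at least $7\rho/4-o(1)$ at $x_2$. So $z_G$ rises by at least $\rho-o(1)$ between them. By the mean value theorem, at some intermediate energy $\partial z_G/\partial E$ is at least a positive constant times
\[
\frac Y\nu=\sqrt{\frac{aJ}{\kappa L}}\,(1+o(1))\,.
\]
Equation~\eqref{ident} and $T_B\to1$ give $z_B-z_G\ge cL^{-1/2}$ there. At the same energy, eq.~\eqref{bound} gives $\Delta\ge c^2/L$. With eq.~\eqref{Delta} and $L=N^{1/d}$, this proves eq.~\eqref{three}.
\end{appendices}

\end{document}
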